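# Möbius invariance of knot energy from the inequality of the means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Möbius invariance of knot energy is deduced from the inequality $(a+b)^2\ge 4ab$. The regularizing term is integrated exactly over pairs of nonadjacent arcs of a partition, and the result is least when the arcs are equal. This one computation covers closed curves and curves through infinity. It applies to every rectifiable loop, of finite or infinite energy, and needs no asymptotic expansion or smooth approximation.

---

Let $\gamma$ be a rectifiable curve in $\mathbf R^3$, defined on a circle or an open interval. Take a locally Lipschitz parametrization whose speed is positive almost everywhere, such as arc length. O'Hara's energy [O], in the form used in [BFHW], is

$$E(\gamma)=\iint\left\{\frac{|\dot\gamma(u)|\,|\dot\gamma(v)|}{|\gamma(u)-\gamma(v)|^2}-\frac{|\dot\gamma(u)|\,|\dot\gamma(v)|}{D(u,v)^2}\right\}du\,dv,$$

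where $D(u,v)$ is the least length of $\gamma$ over a parameter arc joining $u$ to $v$. Write $m_\gamma(u,v)$ for the first term in braces. The second term is the *regularization*. A chord is no longer than its arc, so the integrand is nonnegative and $E(\gamma)$ has a value in $[0,\infty]$, which does not depend on the parametrization.

A Möbius transformation of $\mathbf R^3\cup\infty$ is either a similarity or the composite of a translation, the inversion $I(x)=x/|x|^2$, and a similarity. This note gives a short proof of the following theorem of Bryson, Freedman, He, and Wang [BFHW]; see also [FHW, Theorem 2.1].

**Möbius Invariance Property.** *For every rectifiable loop $\gamma$ in $\mathbf R^3$ and every Möbius transformation $T$,*

$$E(T\circ\gamma)=\begin{cases}E(\gamma)&\text{if } T\circ\gamma \text{ avoids }\infty,\\ E(\gamma)-4&\text{if } T\circ\gamma \text{ meets }\infty.\end{cases}$$

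In the second case the parameters sent to $\infty$ are deleted. If there are several, we put $D=\infty$ between different components of what remains.

The term $m_\gamma$ is unchanged by $T$, so the whole question concerns the regularization. We show that the choice of length used to regularize is immaterial, provided the integrand stays nonnegative.

A *weight* on $S^1=\mathbf R/l\mathbf Z$ is an integrable function $w$ that is positive almost everywhere. Let $D_w(u,v)$ be the smaller of the integrals of $w$ over the two arcs joining $u$ to $v$, and put

$$r_w(u,v)=\frac{w(u)\,w(v)}{D_w(u,v)^2}.$$

Thus the regularization of a loop $\gamma$ is $r_{|\dot\gamma|}$. For a partition $P$ of $S^1$ into consecutive arcs $A_1,\dots,A_n$, indexed modulo $n=n(P)$, let $|P|$ be the length of the longest arc and let

$$\Omega_P=\bigcup_{j\ne i-1,\,i,\,i+1}A_i\times A_j .$$

**Theorem A.** *Let $m\colon S^1\times S^1\to[0,\infty]$ be measurable, and let $w$ be a weight with $r_w\le m$ almost everywhere. Then*

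$$\iint_{S^1\times S^1}(m-r_w)=4+\liminf_{|P|\to0}\left(\iint_{\Omega_P}m-n\log4\right).\tag{1}$$

*In particular, the left side is the same for all such weights.*

The choice $m=m_\gamma$, $w=|\dot\gamma|$ gives a formula for the energy in which the subtracted term merely counts arcs.

**Corollary.** *Every rectifiable loop in $\mathbf R^3$ satisfies*

$$E(\gamma)=4+\liminf_{|P|\to0}\left(\iint_{\Omega_P}m_\gamma-n\log4\right).$$

The proof in [BFHW] removes the strip $|u-v|<\varepsilon$, expands the arc length of $T\circ\gamma$ to second order, and bounds the errors using the Lipschitz continuity of $\|T'\|$ along $\gamma$. When $T\circ\gamma$ meets $\infty$, this factor is unbounded and the estimates are no longer uniform. A pointwise version of that method, for smooth curves in the Heisenberg group, appears in [MO].

Other proofs first rewrite $E$, either by the cosine formula of Doyle and Schramm (see [KS] and [LO, §3.3]) or by the decomposition of Ishizeki and Nagasawa [IN]. The analysis near the diagonal then goes into identifying the new expression with $E$. Moreover, a curve of finite energy need not be differentiable everywhere [BR], so a computation for smooth curves needs a further step, such as Blatt's approximation theorem [Bl].

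The argument below has no error terms, because it replaces an estimate by an inequality that is attained. It uses none of the results just cited, and it works unchanged in $\mathbf R^d$.

*Proof of Theorem A.* Put $L=\int_{S^1}w$ and $a_i=\int_{A_i}w$, and take $|P|$ so small that every $a_i\le L/4$. A primitive $t$ of $w$ is an absolutely continuous homeomorphism $S^1\to\mathbf R/L\mathbf Z$. In this coordinate $r_w\,du\,dv$ becomes $dt\,dt'/\operatorname{dist}(t,t')^2$.

Consider the point of $A_i$ at distance $x$ from the start of $A_i$, measured in $t$. In $\Omega_P$ it is paired with the whole circle except an arc reaching $a_{i-1}+x$ behind it and $a_i+a_{i+1}-x$ ahead of it. The inner integral is therefore

$$\int_{a_{i-1}+x}^{L/2}\frac{dy}{y^2}+\int_{a_i+a_{i+1}-x}^{L/2}\frac{dy}{y^2}=\frac1{a_{i-1}+x}+\frac1{a_i+a_{i+1}-x}-\frac4L .$$

Integrate over $0\le x\le a_i$, sum over $i$, and shift the index in the first logarithm:

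$$\begin{aligned}\iint_{\Omega_P}r_w&=\sum_i\left(\log\frac{a_{i-1}+a_i}{a_{i-1}}+\log\frac{a_i+a_{i+1}}{a_{i+1}}\right)-4\\&=\sum_i\log\frac{(a_i+a_{i+1})^2}{a_i\,a_{i+1}}-4\;\ge\; n\log4-4 .\end{aligned}$$

This integral is finite, so we may subtract it to obtain

$$\iint_{\Omega_P}(m-r_w)\le4+\iint_{\Omega_P}m-n\log4,\tag{2}$$

with equality when all the $a_i$ are equal.

The set $\Omega_P$ contains every pair of points more than $2|P|$ apart, and $m-r_w\ge0$. By monotone convergence, the left side of (2) tends to the left side of (1), finite or not, as $|P|\to0$. This gives "$\le$" in (1). Since $t$ is a homeomorphism, the partitions with all $a_i=L/n$ have $|P|\to0$ as $n\to\infty$. They give "$\ge$". $\square$

*Proof of the Möbius Invariance Property.* Parametrize $\gamma$ by arc length on $S^1=\mathbf R/l\mathbf Z$, and put $\eta=T\circ\gamma$ and $m=m_\gamma$. Then $E(\gamma)=\iint(m-r_1)$, so Theorem A shows that

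$$E(\gamma)=\iint(m-r_w)\quad\text{for every weight } w \text{ with } r_w\le m \text{ a.e.}\tag{3}$$

The inversion $I$ stretches tangent vectors at $x$ by $|x|^{-2}$, and

$$|I(x)-I(y)|^2=\frac{|y|^2-2\,x\cdot y+|x|^2}{|x|^2|y|^2}=\frac{|x-y|^2}{|x|^2|y|^2}.$$

Hence $I$ preserves the first term of the energy, as similarities do, and $m_\eta=m$ almost everywhere.

*Suppose $\eta$ avoids $\infty$.* Then $w=|\dot\eta|$ is a weight, and $r_w$ is the regularization of $\eta$. So $r_w\le m$, and (3) reads $E(\gamma)=E(\eta)$.

*Suppose $\eta$ meets $\infty$ once,* say at $u=0$. The arc length $s(u)=\int_{l/2}^u|\dot\eta|$ maps $(0,l)$ onto $\mathbf R$, because $\eta$ tends to $\infty$ at both ends. Put $\theta=\arctan s$. Then $w=\dot\theta$ is a weight with integral $\pi$, and $D_w(u,v)$ is the smaller of $|\theta(u)-\theta(v)|$ and its supplement. By the identity $\tan\alpha-\tan\beta=\sin(\alpha-\beta)/(\cos\alpha\cos\beta)$, the regularization of $\eta$ is

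$$\rho(u,v)=\frac{\dot s(u)\,\dot s(v)}{(s(u)-s(v))^2}=\frac{w(u)\,w(v)}{\sin^2D_w(u,v)} .$$

Thus $r_w\le\rho\le m$, and (3) gives

$$E(\gamma)=\iint(m-\rho)+\iint(\rho-r_w).$$

The first integral is $E(\eta)$. In the coordinate $\theta$, the second is

$$2\pi\int_0^{\pi/2}\left(\frac1{\sin^2y}-\frac1{y^2}\right)dy=2\pi\left[\frac1y-\cot y\right]_0^{\pi/2}=4 .$$

This completes the proof for simple loops.

*Suppose finally that $\eta(u_0)=\eta(v_0)=\infty$ with $u_0\ne v_0$.* The deleted parameters form a null set, since $\dot\gamma=0$ almost everywhere on a level set of $\gamma$. As $\gamma(u_0)=\gamma(v_0)$, we have $m(u_0+x,v_0+y)\ge(x+y)^{-2}$ on a small square $0<x,y<\delta$, so $m$ has infinite integral there. On this square the regularization of $\gamma$ is bounded. That of $\eta$ vanishes, because $u_0$ and $v_0$ separate $u_0+x$ from $v_0+y$. Both energies are therefore infinite. $\square$

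## Acknowledgment

The invariance of $m_\gamma$ is classical and is also the first step in [BFHW]. Omitting adjacent pieces of a curve goes back to Simon's energy of polygons [S], and Rawdon and Simon [RS] approximate the energy of smooth knots after subtracting the value for a regular $n$-gon. The logarithms in the proof of Theorem A reflect the cross-ratio formula for the Liouville measure $dt\,dt'/(t-t')^2$; see [Bo]. The integral that produces the constant $4$ is the familiar one for the energy of a round circle. To my knowledge, Theorem A and its use to prove invariance are new.
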